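\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\textbf{A Small Counterexample to the Gamma-Theta Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Gamma-Theta conjecture by hand, using a graph $G$ on 25 vertices with $\gamma(G)=\gamma^{\infty}(G)=3$ and $\theta(G)=4$. The same method gives a computer-free proof for the 243-vertex counterexample of Adamczewski and Klostermeyer.
\end{abstract}

\section{Definitions}

All graphs are finite and simple. A set $D$ of vertices \emph{dominates} a graph $G$ if every vertex outside $D$ has a neighbor in $D$. The \emph{domination number} $\gamma(G)$ is the least size of such a set. The \emph{clique covering number} $\theta(G)$ is the least number of cliques that partition the vertices.

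Throughout, $H$ is the complement of $G$, and \textbf{adjacency and the neighborhoods $N(v)$ refer to $H$} unless $G$ is named. Thus $\theta(G)$ is the chromatic number of $H$, and a set dominates $G$ exactly when its members have no common neighbor. For distinct vertices $r$ and $v$, put
\[
P_r(v)=N(r)\cap N(v).
\]

\section{Eternal Domination}

In the game of Burger et al.\ \cite{B}, guards stand on a dominating set of $G$, one to a vertex. In each round an unoccupied vertex is attacked. One guard must move to it along an edge of $G$, and the guards must again dominate $G$. A starting set from which every sequence of attacks can be answered is an \emph{eternal dominating set}, and $\gamma^{\infty}(G)$ is the least size of one. Every graph satisfies $\gamma\le\gamma^{\infty}\le\theta$ \cite{B}. Graphs with $\gamma^{\infty}<\theta$ were first found in \cite{GHH}, and the smallest have ten vertices \cite{MMV}.

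The following lemma supplies the strategy for the guards.

\begin{lemma}\label{guards}
Suppose that $H$ has at least two vertices and satisfies these conditions.
\begin{enumerate}
\item[\rm(A)] Any two distinct vertices have a common neighbor, and two adjacent vertices have only one.
\item[\rm(B)] If $a,b,c,r$ are distinct and $P_r(a),P_r(b),P_r(c)$ pairwise intersect, then $a,b,c$ have a common neighbor.
\end{enumerate}
Then $\gamma(G)=\gamma^{\infty}(G)=3$, and every dominating triple of $G$ is eternal.
\end{lemma}

\noindent\textbf{Proof}.\hspace{0.1in}
By (A), no two vertices dominate $G$, while $H$ contains a triangle and every triangle of $H$ dominates $G$. So $\gamma(G)=3$.

Let the guards stand on a dominating triple $\{a,b,c\}$, and let $r$ be attacked. By (B) we may assume that $P_r(b)\cap P_r(c)=\emptyset$, that is, $\{r,b,c\}$ dominates $G$. If $a\notin N(r)$, move $a$ to $r$.

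Otherwise $P_r(a)$ is a single vertex $x$, by (A). The three guards are not all in $N(r)$, so we may assume that $b\notin N(r)$. If $x\notin P_r(c)$, then $\{a,r,c\}$ dominates $G$, and we move $b$. If $x\in P_r(c)$, then $x\notin P_r(b)$, so $\{a,b,r\}$ dominates $G$. In this case $c\notin N(r)$, since otherwise the adjacent vertices $r,x$ would have two common neighbors $a,c$. So we move $c$.

In each case the guards again stand on a dominating triple. $\Box$

\section{The Gamma-Theta Conjecture}

The following appears as a question in \cite{KM}; see \cite{AK} for its history.

\begin{conjecture}[The $\gamma$--$\theta$ Conjecture]
A graph with $\gamma=\gamma^{\infty}$ also has $\gamma=\theta$.
\end{conjecture}

The statement holds for triangle-free graphs and subcubic graphs \cite{KM}, for planar graphs \cite{T}, and for graphs of order at most 11 \cite{MMV}. Adamczewski and Klostermeyer \cite{AK} disproved it with the complement of the Berlekamp--van Lint--Seidel graph, which has 243 vertices. They bounded $\theta$ with eigenvalues, checked all 1,987,821 dominating triples by computer, and asked for smaller examples. Here is one that needs neither tool.

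\begin{theorem}\label{main}
There is a graph $G$ on $25$ vertices with $\gamma(G)=\gamma^{\infty}(G)=3$ and $\theta(G)=4$.
\end{theorem}

Take a $4\times4$ board, and write $ij$ for the cell in row $i$ and column $j$. Match the cells in eight pairs as follows, where the entry in a cell $e$ names its \emph{mate} $e'$.
\[
\begin{array}{|c|c|c|c|}
\hline
24&41&22&33\\ \hline
32&13&44&11\\ \hline
43&21&14&42\\ \hline
12&34&31&23\\ \hline
\end{array}
\]
We use three features of this matching. Each also holds with rows and columns interchanged, so the two play symmetric roles below.
\begin{enumerate}
\item[(M1)] Mates lie in different rows.
\item[(M2)] The mates of the four cells of a row lie in four different columns. (In each row the second digits are distinct, and in each column the first digits are distinct.)
\item[(M3)] Any two of the first three columns are linked by a pair of mates. (For columns use 21--32, 13--22, 31--43; for rows use 21--32, 13--22, 14--33.)
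\end{enumerate}

The vertices of $H$ are the 16 cells, the 4 rows, the 4 columns, and one more vertex $z$. Join every row to every column, and join every cell $e$ to its row $R(e)$, its column $C(e)$, its mate $e'$, and $z$. Let $G$ be the complement of $H$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}}.\hspace{0.1in}
We first show that $\theta(G)=4$. Suppose that $H$ is properly 3-colored. No color appears on both a row and a column, so by symmetry we may assume that all rows have the same color. Only two colors then remain for the cells and columns. They alternate along each path $C(e),e,e',C(e')$, so $C(e)$ and $C(e')$ are colored differently. By (M3), the first three columns need three different colors, a contradiction. Four colors suffice: one for $z$ and the rows, one for the columns, and two for the cells.

It remains to check (A) and (B). Up to interchanging rows and columns, the common neighbors of two distinct vertices are as follows.
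\begin{center}
\begin{tabular}{l|l}
pair & common neighbors\\ \hline
$z$ and a row & the cells of that row\\
$z$ and a cell $e$ & $e'$\\
two rows & all columns\\
a row and a column & the cell in which they cross\\
a row $R$ and a cell $e$ & $C(e)$, and also $e'$ if $e'$ lies in $R$\\
two cells & $z$, and also any row or column containing both
\end{tabular}
\end{center}
Every pair has a common neighbor, and by (M1) an adjacent pair has only one. This is (A).

For (B), fix $r$. By the same table, the sets $P_r(v)$ with more than one element fall into two families.
\begin{center}
\begin{tabular}{l|l|l}
$r$ & first family & second family\\ \hline
$z$ & the rows, as sets of cells & the columns, as sets of cells\\
a row $R$ & $\{\text{all columns}\}$, $\{\text{cells of }R\}$ & $\{e,C(e')\}$ for each cell $e$ of $R$\\
a cell $e$ & $\{z,R(e)\}$, $\{e',C(e)\}$ & $\{z,C(e)\}$, $\{e',R(e)\}$
\end{tabular}
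\end{center}
Different sets in one family are disjoint; for the sets $\{e,C(e')\}$ this is (M2). Now let $P_r(a),P_r(b),P_r(c)$ pairwise intersect. Either one of them is a singleton, or two of them lie in the same family and are therefore equal. In both cases the three sets share a vertex, which is a common neighbor of $a,b,c$. So (B) holds, and Lemma \ref{guards} gives $\gamma(G)=\gamma^{\infty}(G)=3$. $\Box$

\medskip

There are also counterexamples of every larger order, 243 included. Replace $z$ by any number of copies that form a clique in $G$. Any two vertices still have a common neighbor in $H$, and the chromatic number of $H$ is unchanged. The guards treat the copies as one vertex, and a guard standing on one copy answers any attack on another. Hence $\gamma$, $\gamma^{\infty}$ and $\theta$ keep their values.

By Theorem \ref{main} and \cite{MMV}, the least order of a counterexample is between 12 and 25. Its exact value remains open.

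\section{Contribution Statement}

The first disproof of the conjecture is that of \cite{AK}, whose graph was found by GPT-6 Astra. The strategy of moving among all dominating triples comes from that paper, and its graph suggested condition (A). A complement in which triangles share at most one vertex was used earlier in \cite{MMV} to defend a 10-vertex graph with three guards. To our knowledge, Lemma \ref{guards} and the 25-vertex example are new. The clique bound in the appendix is the Delsarte--Hoffman bound used in \cite{AK}, obtained here by a standard count.

\section{Appendix}

The disproof above does not use this appendix. Here we show that Lemma \ref{guards} also replaces the computation in \cite{AK} for the graph considered there.

The ternary Golay code is a perfect two-error-correcting code \cite{Go}. That is, if $h_1,\dots,h_{11}$ are the columns of its parity-check matrix, then every vector of $\mathbb{F}_3^5$ is in exactly one way a linear combination of the $h_i$ with at most two nonzero coefficients. Let $S=\{\pm h_1,\dots,\pm h_{11}\}$. The Berlekamp--van Lint--Seidel graph \cite{BLS} has vertex set $\mathbb{F}_3^5$, two vectors being adjacent when their difference lies in $S$.

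\begin{theorem}
Let $H$ be the Berlekamp--van Lint--Seidel graph. Its complement $G$ has $\gamma(G)=\gamma^{\infty}(G)=3$ and $\theta(G)\ge6$, and every dominating triple of $G$ is eternal.
\end{theorem}

\noindent\textbf{Proof}.\hspace{0.1in}
Translations are automorphisms, so in (A) and (B) we may take one vertex, $r$, to be $0$. Since $s=(-s)+(-s)$, every nonzero vector $v$ equals $s+t$ for exactly one unordered pair $s,t\in S$, and $s=t$ precisely when $v\in S$. Then $P_0(v)=\{s,t\}$, which gives (A). If $P_0(a),P_0(b),P_0(c)$ pairwise intersect, then either they share a vertex or they have the form $\{t,u\},\{s,u\},\{s,t\}$. In the second case $s+t+u$ is adjacent to $a=t+u$, $b=s+u$ and $c=s+t$. So (B) holds and Lemma \ref{guards} applies.

Let $K$ be a clique of $G$ of size $m\ge1$, and let $d(v)=|N(v)\cap K|$ for $v\notin K$. Every vertex has 22 neighbors, and two vertices of $K$ have exactly two common neighbors. Hence $\sum d(v)=22m$ and $\sum d(v)(d(v)-1)=2m(m-1)$. The Cauchy--Schwarz inequality gives
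\[
(22m)^2\le(243-m)(2m^2+20m),
\]
which simplifies to $(m-45)(m+54)\le0$. So $m\le45$ and $\theta(G)\ge\lceil243/45\rceil=6$. $\Box$

\end{document}
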